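\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jw}{\langle w\rangle}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
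\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{assumption}[theorem]{\bf Assumption}

\begin{document}

\title[Spectral projections of arbitrary Borel sets]{Differences of spectral projections for arbitrary Borel sets and the scattering matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H_0$, $H$ be self-adjoint operators satisfying the assumptions of smooth scattering theory, and let $E_0$, $E$ be their spectral measures. We study $D(\Lambda)=E(\Lambda)-E_0(\Lambda)$ for Borel sets $\Lambda$ with no regularity: the boundary of $\Lambda$ may be a Cantor set or a whole interval. We determine the absolutely continuous part of $D(\Lambda)$, up to unitary equivalence, from the eigenvalues of the scattering matrix on the essential boundary of $\Lambda$. Under an analyticity assumption we prove that $D(\Lambda)$ has no singular continuous spectrum, although its thresholds may fill intervals. For Schr\"odinger operators in dimension $d\geq3$ with exponentially decaying potentials and no eigenvalue or resonance at zero, both results hold for every Borel subset of $\R$.
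\end{abstract}

\subjclass[2020]{Primary 47A40; Secondary 47B35, 47B25}
\keywords{Scattering matrix, spectral projections, Hankel operators, Clark measures, singular continuous spectrum}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $H_0$ and $H=H_0+V$ be self-adjoint operators with spectral measures $E_0$ and $E$. The effect of the perturbation on the spectral measure is recorded by the operators
\begin{equation}
D(\Lambda)=E(\Lambda)-E_0(\Lambda),\qquad \Lambda\subset\R\ \text{a Borel set}.
\label{a1}
\end{equation}
If the boundary of $\Lambda$ meets the continuous spectrum, then $D(\Lambda)$ need not be compact even when $V$ has rank one \cite{Krein,KM}.

For a half-line $\Lambda=(-\infty,\lambda)$ this phenomenon was explained by A.~Pushnitski \cite{Push} and by A.~Pushnitski and D.~Yafaev \cite{PY1}. Let $e^{i\theta_n(\lambda)}$ be the eigenvalues, other than $1$, of the scattering matrix $S(\lambda)$, and put
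\begin{equation}
\varkappa_n(\lambda)=\abs{e^{i\theta_n(\lambda)}-1}/2 .
\label{a2}
\end{equation}
It is proved in \cite{PY1} that each $n$ contributes a simple band $[-\varkappa_n(\lambda),\varkappa_n(\lambda)]$ to the absolutely continuous (a.c.) spectrum of $D(\Lambda)$, and that there is no singular continuous (s.c.) spectrum. In \cite{PY2} the same authors treated $\varphi(H)-\varphi(H_0)$ for functions $\varphi$ with finitely many jumps, which covers finite unions of intervals. For general sets $\Lambda$ we know only of norm estimates, such as those of \cite{FP}.

Our aim is to carry out the spectral analysis of $D(\Lambda)$ with no assumption on the local structure of $\Lambda$. Define the \emph{essential boundary} $\Sigma=\Sigma(\Lambda)$ as the set of points each of whose neighbourhoods meets both $\Lambda$ and $\R\setminus\Lambda$ in positive Lebesgue measure. We show, under the assumptions of \cite{PY1} on $H_0$ and $H$, that the multiplicity of the a.c. spectrum of $D(\Lambda)$ at almost every point $\mu$ is
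\begin{equation}
\bn(\mu)=\#\{(\lambda,n):\ \lambda\in\Sigma,\ \varkappa_n(\lambda)>\abs{\mu}\}.
\label{a3}
\end{equation}
The points $\pm\varkappa_n(\lambda)$, $\lambda\in\Sigma$, are the thresholds of $D(\Lambda)$. Away from them and from $0$ the singular spectrum is discrete. The thresholds, however, may now fill the whole essential spectrum. Our second result is that the s.c. spectrum is nevertheless absent if the perturbation satisfies an analyticity condition. We do not know whether that condition can be dropped when $\Sigma$ is uncountable.

The method of \cite{PY1,PY2} attaches a model operator to each jump and uses the separation of the jumps. For a general set, $\chi_\Lambda$ may have no one-sided limits at any point of $\Sigma$. Nor can $D(\Lambda)$ be approximated in norm by discarding small parts of $\Lambda$, because an arbitrarily short interval contributes bands of full size. We use two different arguments instead.

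The first turns every set into a half-line, at the price of making the energy variable operator-valued. The new ``variable'' is a family of rank one perturbations of an operator with singular spectrum. In this representation $D(\Lambda)$ is, up to a small error, a Hankel operator whose symbol has only two jumps. The jumps are in general non-compact, and between them they carry all of $\Sigma$. The ingredients here are classical: Clark measures and spectral averaging \cite{Clark,CMR,Simon}, the theorem of A.~B.~Aleksandrov and V.~V.~Peller that H\"older functions are operator H\"older \cite{AP}, and the Mourre method, which was applied to Hankel operators by J.~S.~Howland \cite{Howland}. The singular measures that appear go back to M.~Rosenblum's diagonalization of Toeplitz operators \cite{Rosenblum}, which covers the model problem with constant scalar $S(\lambda)$; see also \cite{BKT} for finitely many intervals.

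The second argument deals with the thresholds. The resolvent equation for $D(\Lambda)$ splits locally into scalar Riemann--Hilbert problems, one for each eigenvalue of $S(\lambda)$, and these can be solved explicitly for any $\Lambda$. On the singular spectrum certain analytic amplitudes have to vanish on $\Sigma$. If $\Sigma$ has accumulation points, they vanish identically. Thus the roughness of $\Lambda$, which creates the continuum of thresholds, is also what makes it harmless.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The operators $H_0$ and $H$}
All Hilbert spaces are separable. Let $H_0$ be self-adjoint in $\calH$, let $R_0(z)=(H_0-z)^{-1}$, and let $\Delta$ be a compact interval. We work in the setting of \cite{PY1}.

\begin{assumption}\label{as1}
\begin{enumerate}[\rm (A)]
\item There is a unitary map $\calF:\Ran E_0(\Delta)\to L^2(\Delta,\calN)$ which takes $H_0$ to multiplication by $\lambda$. We extend $\calF$ by zero to all of $\calH$.
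\item $V=G^*JG$, where $J$ is bounded and self-adjoint in a space $\calK$, and $G(\abs{H_0}+I)^{-1/2}:\calH\to\calK$ is compact.
\item $(\calF(GE_0(\Delta))^*\psi)(\lambda)=Z(\lambda)\psi$, where $Z(\lambda):\calK\to\calN$ is compact and H\"older continuous on $\Delta$ in the operator norm.
\end{enumerate}
\end{assumption}

Put $T(z)=GR_0(z)G^*$ and $Y(z)=J(I+T(z)J)^{-1}$. The self-adjoint operator $H=H_0+V$ is defined by its resolvent (see \cite[Sections 1.9, 1.10]{Yafaev}):
\begin{equation}
R(z)=R_0(z)-(GR_0(\bar z))^*Y(z)GR_0(z),\qquad \Im z\neq0.
\label{b1}
\end{equation}
By (C), for all $f\in\calH$,
\begin{equation}
GR_0(z)E_0(\Delta)f=\int_\Delta\frac{Z(x)^*(\calF f)(x)}{x-z}\,dx .
\label{b2}
\end{equation}
We write $D_\varphi=\varphi(H)-\varphi(H_0)$.

\subsection{Scattering theory}
The function $T(z)$ is locally H\"older continuous up to the interior of $\Delta$ from either side. Let $\Omega$ be the set of interior points $\lambda$ of $\Delta$ at which $I+T(\lambda+i0)J$ is invertible. It is open and has full measure in $\Delta$. For $\lambda\in\Omega$ we write $Y(\lambda)=Y(\lambda+i0)$. The following facts are standard; see \cite[Chapters 4, 5, 7]{Yafaev} and \cite[Section 2.2]{PY1}.

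\begin{proposition}\label{pr1}
Under Assumption~\ref{as1}, the spectrum of $H$ on $\Omega$ is purely a.c., and the local wave operators $W_\pm(H,H_0;\Delta)$ exist and are complete. The scattering matrix is the unitary operator
\begin{equation}
S(\lambda)=I-2\pi iZ(\lambda)Y(\lambda)Z(\lambda)^*,\qquad\lambda\in\Omega.
\label{b3}
\end{equation}
The operator $\Phi=\calF W_+(H,H_0;\Delta)^*$ acts by
\begin{equation}
(\Phi f)(\lambda)=(\calF f)(\lambda)-Z(\lambda)Y(\lambda)GR_0(\lambda+i0)f,\quad\text{a.e. }\lambda\in\Omega.
\label{b4}
\end{equation}
For bounded Borel $\varphi$ one has $\Phi\varphi(H)=\varphi\Phi$. If $\varphi$ vanishes outside $\Omega$, then $\varphi(H)=\Phi^*\varphi\Phi$.
\end{proposition}

Thus $S(\lambda)-I$ is compact and locally H\"older continuous on $\Omega$. The numbers \eqref{a2}, listed with multiplicity, are the non-zero singular values of $(S(\lambda)-I)/2$.

\subsection{Main results}
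Define the set of thresholds by
\[
\calT=\{0\}\cup\{\pm\varkappa_n(\lambda):\ \lambda\in\Sigma,\ n\geq1\}.
\]

\begin{theorem}\label{th1}
Let Assumption~\ref{as1} hold, and let $\Lambda$ be any Borel set whose boundary is a compact subset of $\Omega$. Then:
\begin{enumerate}[\rm (i)]
\item the a.c. spectrum of $D(\Lambda)$ has the multiplicity \eqref{a3} at almost every $\mu\in\R$;
\item the s.c. spectrum of $D(\Lambda)$ is contained in the compact set $\calT$, and the eigenvalues outside $\calT$ have finite multiplicities and can accumulate only to $\calT$;
\item the essential spectrum of $D(\Lambda)$ is $[-\varkappa,\varkappa]$, where $\varkappa=\max\calT$.
\end{enumerate}
\end{theorem}

In particular, $D(\Lambda)$ is compact if and only if $S(\lambda)=I$ on $\Sigma$. If $\Sigma$ is countable, there is no s.c. spectrum. Let $\Sigma'$ be the set of accumulation points of $\Sigma$, and put
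\[
\varkappa_*=\max_{\lambda\in\Sigma'}\norm{S(\lambda)-I}/2
\]
(with $\varkappa_*=0$ if $\Sigma'$ is empty). The a.c. multiplicity is infinite for $\abs\mu<\varkappa_*$ and finite for $\abs\mu>\varkappa_*$.

The jump across the boundary of $\Lambda$ may also be allowed to vary.

\begin{theorem}\label{th1a}
Let Assumption~\ref{as1} hold and let $\Lambda$ be any Borel set. Let $\varphi=\varphi_0+\varphi_1+\psi\chi_\Lambda$, where all functions are real, $\varphi_0'\in C_0^\infty(\Omega)$, and $\varphi_1,\psi$ are H\"older continuous with compact supports in $\Omega$. Then the conclusions of Theorem~\ref{th1} hold for $D_\varphi$, with $\Sigma$ replaced by $\Sigma\cap\supp\psi$ and $\varkappa_n(\lambda)$ by $\abs{\psi(\lambda)}\varkappa_n(\lambda)$.
\end{theorem}

To control the spectrum inside $\calT$ we require more of $Z$.

\begin{assumption}\label{as2}
$Z(\lambda)$ extends to a complex neighbourhood of $\Omega$ as an analytic function with values in the Hilbert--Schmidt class $\mathbf S_2$.
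\end{assumption}

\begin{theorem}\label{th2}
Let Assumptions~\ref{as1} and \ref{as2} hold, and let $\Lambda$ be as in Theorem~\ref{th1}.
\begin{enumerate}[\rm (i)]
\item The operator $D(\Lambda)$ has no s.c. spectrum.
\item If moreover $\dim\calN=1$, $\Omega$ is an interval and $\overline\Lambda\subset\Omega$, then $D(\Lambda)$ has no eigenvalues $\mu$ with $0<\abs\mu<\varkappa_*$.
\end{enumerate}
\end{theorem}

\subsection{Examples}
Let $H_0$ be the negative Laplacian in $L^2(\R^d)$, and let $V$ be a real potential with
\begin{equation}
\abs{V(x)}\leq C(1+\abs x)^{-\rho},\qquad\rho>1.
\label{b5}
\end{equation}
Take $G=\abs V^{1/2}$ and $J=\sign V$. Then Assumption~\ref{as1} holds on every compact interval $\Delta\subset(0,\infty)$, and $\Omega$ is the interior of $\Delta$; see \cite[Section 2.4]{PY1}. For $d\geq3$ and $\rho>2$ we call zero \emph{regular} if $I+T(0)J$ is invertible. This is the usual condition that zero is neither an eigenvalue nor a resonance. It holds for the potential $gV$ for all real $g$ outside a discrete set.

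\begin{theorem}\label{th3}
Assume \eqref{b5} and one of the following:
\begin{enumerate}[\rm (a)]
\item $\Lambda$ is a Borel set whose boundary is a compact subset of $(0,\infty)$;
\item $d\geq3$, $\rho>2$, zero is regular, and $\Lambda$ is any Borel subset of $\R$.
\end{enumerate}
Then the conclusions of Theorem~\ref{th1} hold, with $\Sigma$ replaced by $\Sigma\cap(0,\infty)$. If in addition $\abs{V(x)}\leq Ce^{-b\abs x}$ for some $b>0$, then $D(\Lambda)$ has no s.c. spectrum.
\end{theorem}

\subsection{The strategy of the proofs}
Let $P_\pm$ be the projections of $L^2(\R,\calN)$ onto the Hardy classes of the upper and lower half-planes. For a bounded operator-valued function $\Xi$ put
\[
M(\Xi)=P_-\Xi P_++P_+\Xi^*P_- .
\]
This is a symmetrised Hankel operator in the terminology of \cite{PY2}. In Section~\ref{sec.c} we analyse $M(A\chi_\Lambda)$ for a H\"older continuous function $A$ and an arbitrary set $\Lambda$. The analysis is stable under a class of perturbations which we call negligible. In Section~\ref{sec.d} we show that $D(\Lambda)$ is a negligible perturbation of such an operator, with $A=S-I$ near $\Sigma$. Theorem~\ref{th2} is proved in Section~\ref{sec.e} and Theorem~\ref{th3} in Section~\ref{sec.f}. Two elementary estimates are left to the Appendix.

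%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The model operator}\label{sec.c}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Negligible operators}\label{sec.c1}
In this section $\Lambda$ is a bounded Borel set of positive measure and $\chi=\chi_\Lambda$. Put
\begin{equation}
F(\zeta)=\int_\Lambda\frac{dx}{x-\zeta},\qquad h(\zeta)=e^{F(\zeta)}.
\label{c1}
\end{equation}
For almost every $x$ we have $F(x\pm i0)=w(x)\pm i\pi\chi(x)$. The real function $w$ is a multiple of the Hilbert transform of $\chi$. It belongs to $L^q(\R)$ for all $1<q<\infty$ and is bounded outside any neighbourhood of $\overline\Lambda$. Our weight is $\jw=(1+w^2)^{1/2}$. Later $w$ will become the independent variable.

We call a bounded operator $K$ \emph{tame} if $\jw^sK\jw^{-s}$ is bounded for all $s\in\R$, and \emph{decaying} if $\jw^sK\jw^s$ is bounded for all $s>0$. We call it \emph{negligible} if it is decaying and compact. We write $K\equiv K'$ if $K-K'$ is negligible. Multiplication by tame operators preserves the last two classes. If $K$ is negligible, then so is $\jw^sK\jw^s$, as one sees by cutting off large $\abs w$. If an auxiliary space $\calH_1$ is added as an orthogonal summand, we set $\jw=I$ on it.

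We shall often use the following fact, which is proved by approximating the kernel with simple functions having finite rank values.

\smallskip
\noindent$(*)$ \emph{An integral operator is compact if its kernel is measurable, takes compact values and has square integrable norm. The same holds for a map $f\mapsto k(\cdot)f$ into a vector-valued $L^2$ space.}
\smallskip

The main result of this section is the following.

\begin{theorem}\label{th.c1}
Let $A$ be a compactly supported H\"older continuous function on $\R$ whose values are compact operators in $\calN$. Let $K$ be a negligible self-adjoint operator in $L^2(\R,\calN)\oplus\calH_1$. Then the conclusions of Theorem~\ref{th1} hold for $(M(A\chi)\oplus0)+K$, where now $\varkappa_n(\lambda)$ are the non-zero singular values of $A(\lambda)/2$.
\end{theorem}

For a bounded self-adjoint operator $X$ with spectral measure $E_X$ we write $A(X)=\int dE_X(x)\otimes A(x)$. The next two lemmas are proved in the Appendix. The first is an operator-valued version of a case of the theorem of \cite{AP}.

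\begin{lemma}\label{lma.c2}
Let $A$ be as in Theorem~\ref{th.c1}, with H\"older exponent $\alpha<1/2$. Then for bounded self-adjoint $X$, $X'$,
\[
\norm{A(X)-A(X')}\leq C\norm{X-X'}^\alpha .
\]
If $X-X'$ has finite rank, then $A(X)-A(X')$ is compact.
\end{lemma}

\begin{lemma}\label{lma.c3}
Let $A$ be a compactly supported H\"older continuous function whose values are compact operators between two Hilbert spaces. Then the commutator $[P_+,A]$ is negligible. If $A$ is smooth with values in $\mathbf S_2$, then $[P_+,A]\in\mathbf S_2$.
\end{lemma}

\subsection{Reduction of $\Lambda$ to a half-line}
In the upper half-plane $0<\Im F<\pi$, and so $\Im h>0$. Also $h$ is analytic at infinity and $h(\infty)=1$. Hence
\[
h(\zeta)=1+\int\frac{d\sigma_+(t)}{t-\zeta}
\]
with a finite positive measure $\sigma_+$ of compact support. The boundary values $h(x)=(-1)^{\chi(x)}e^{w(x)}$ are real almost everywhere. Let $X_+$ be multiplication by $t$ in $L^2(\sigma_+)$, let $v$ be the constant function $1$, and put
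\[
X(r)=X_++(1-r)^{-1}(\cdot,v)v\quad(r\neq1),\qquad X_-=X(0).
\]
The vector $v$ is cyclic for every $X(r)$, and the resolvent identity gives
\begin{equation}
(X(r)-\zeta)^{-1}v=\frac{1-r}{h(\zeta)-r}\,(X_+-\zeta)^{-1}v .
\label{c2}
\end{equation}
Let $\sigma_-$ be the spectral measure of $X_-$ and $v$. By \eqref{c2}, its Borel transform is $1-1/h$.

\begin{lemma}\label{lma.c4}
\begin{enumerate}[\rm (i)]
\item The formula $(Uf)(r)=(1-r)^{-1}f(X(r))v$ defines a unitary map $U:L^2(\R)\to L^2(\R,L^2(\sigma_+))$. It takes $P_\pm$ to $P_\pm$. It takes multiplication by $\chi(x)$, $w(x)$ and $A(x)$ to multiplication by $\chi_{(-\infty,0)}(r)$, $\log\abs r$ and $A(X(r))$ respectively.
\item $\supp\sigma_+\cup\supp\sigma_-=\Sigma$. An isolated point of $\Sigma$ is an atom of exactly one of the measures $\sigma_\pm$. A point of $\Sigma'$ is an accumulation point of both supports.
\end{enumerate}
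\end{lemma}

\begin{proof}
(i) The spectral averaging formula \cite[Chapter 11]{Simon} states that the spectral measures of $X_++c(\cdot,v)v$ and $v$ integrate over $c\in\R$ to Lebesgue measure. With $c=(1-r)^{-1}$, this says that $U$ is an isometry. Clearly $U$ intertwines $A(x)$ with $A(X(r))$.

The spectral measure of $X(r)$ and $v$ has Borel transform $(1-r)(h-1)/(h-r)$. Its boundary values are real almost everywhere, so the measure is singular. It is therefore carried by the set where its transform is infinite, that is, by $\{x:h(x+i0)=r\}$. Hence $U$ intertwines $g(h(x))$ with $g(r)$ for Borel functions $g$. This covers $\chi$ and $w$.

It also shows that $\Ran U$ is invariant under multiplication by bounded scalar functions of $r$. So if $\Psi\perp\Ran U$, then for almost every $r$ the vector $\Psi(r)$ is orthogonal to $(X(r)-\zeta)^{-1}v$ for a dense set of $\zeta$. Since $v$ is cyclic, $\Psi=0$.

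Finally, by \eqref{c2}, $U$ maps $(x-\zeta)^{-1}$ to $(h(\zeta)-r)^{-1}(X_+-\zeta)^{-1}v$. The points $\zeta$ and $h(\zeta)$ lie in the same half-plane. Hence $U$ maps each Hardy class into the corresponding one.

(ii) Near a point outside $\Sigma$ the function $\chi$ is constant almost everywhere, so $h$ and $1/h$ are analytic there. Thus $\supp\sigma_\pm\subset\Sigma$. Suppose that $\lambda$ fails to be an accumulation point of one of the supports. Then $h$ is meromorphic near $\lambda$, with simple poles (the atoms of $\sigma_+$) and simple zeros (the atoms of $\sigma_-$). Since $\Lambda=\{h<0\}$ up to a null set, near $\lambda$ the set $\Sigma$ consists exactly of these poles and zeros. All three assertions follow.
\end{proof}

\subsection{An operator with two ends}
Here $w\in\R$ is the independent variable, $k=-i\,d/dw$, and
\[
m=m(k)=1/\cosh(\pi k).
\]
Fix real smooth functions $j_\pm(w)$ such that $j_+^2+j_-^2=1$ and $j_\pm=1$ near $\pm\infty$. If $g'$ is in the Schwartz class, then $g(k)$ is tame. Moreover, $[g(k),j_\pm]$ is negligible in the scalar space $L^2(\R)$. Indeed, its kernel is a Schwartz function of $w-w'$ multiplied by the divided difference of $j_\pm$.

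\begin{proposition}\label{pr.c5}
Let $B_\pm$ be bounded self-adjoint operators in a space $\mathfrak h$, and suppose that $B_+-B_-$ is compact. Let $L$ be a self-adjoint operator in $L^2(\R,\mathfrak h)$ with
\begin{equation}
L\equiv B_-m+(B_+-B_-)\,j_+mj_+ .
\label{c3}
\end{equation}
Put $B=B_+\oplus B_-$ and $\calT_B=\spec B\cup\{0\}$. Outside $\calT_B$ the operator $L$ has no s.c. spectrum, and its eigenvalues there have finite multiplicities and can accumulate only to $\calT_B$. For almost every $\mu>0$, the multiplicity of the a.c. spectrum of $L$ at $\pm\mu$ is $\dim\Ran E_{\pm B}((\mu,\infty))$.
\end{proposition}

\begin{proof}
1. Let $Q=-\frac1{2\pi}(w\tanh\pi k+(\tanh\pi k)\,w)$. This operator is essentially self-adjoint on the rapidly decaying functions of $w$, since it generates a complete flow in the variable $k$. The operator $Q\jw^{-1}$ is tame, and
\[
i[m,Q]=m(1-m^2)=:m_1 .
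\]
The commutator $[j_+,Q]$ is negligible in $L^2(\R)$, and the commutator of $Q$ with a negligible operator is negligible. Since $B_+-B_-$ is compact, we get
\[
i[L,Q]\equiv B_-m_1+(B_+-B_-)\,j_+m_1j_+ .
\]
The same calculation shows that the second commutator is bounded.

2. Let $\mathcal B$ be multiplication by $B_\pm$ on $\{\pm w>0\}$. Modulo compact operators, $\mathcal B$ commutes with $m$, and
\[
L=\mathcal Bm,\qquad i[L,Q]=\mathcal Bm(1-m^2).
\]
The joint spectrum of $\mathcal B$ and $m$ in the Calkin algebra lies in $\calT_B\times[0,1]$. Let $\mu\notin\calT_B$. If $(\beta,t)\in\calT_B\times[0,1]$ and $\beta t$ is close enough to $\mu$, then $t$ stays away from $1$, and hence $(\sign\mu)\,\beta t(1-t^2)\geq c>0$. Therefore, for a real continuous function $f$ supported near $\mu$,
\[
(\sign\mu)\,f(L)\,i[L,Q]\,f(L)\geq cf(L)^2+\text{compact}.
\]
Mourre's theorem \cite{Mourre}, \cite[Chapter 7]{ABG} now gives the assertions about the singular spectrum. It also shows that $(Q^2+I)^{-1/2}$, and hence $\jw^{-1}$, is $L$-smooth in the sense of Kato on compact intervals which avoid $\calT_B$ and the eigenvalues. The same applies to the operators $L_\pm=B_\pm m$, which have no eigenvalues except possibly $0$.

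3. The operators $Lj_\pm-j_\pm L_\pm$ are decaying. Consider a vector $f=g\otimes y$, where $\widehat g\in C_0^\infty(\R\setminus\{0\})$ and the spectral support of $y$ with respect to $B_\pm$ does not contain $0$. Since $m'(k)\neq0$ for $k\neq0$, non-stationary phase gives $\norm{\jw^{-2}e^{-ism}g}=O(s^{-2})$. By the spectral theorem for $B_\pm$, it follows that $\norm{\jw^{-2}e^{-itL_\pm}f}=O(t^{-2})$. By Cook's method the limits
\[
\mathcal W_\pm=\slim_{t\to+\infty}e^{itL}j_\pm e^{-itL_\pm}
\]
exist on $(\Ker L_\pm)^\perp$. Here the sign labels the end of the line.

For $\beta\neq0$ the operators $e^{it\beta m}j_\pm^2e^{-it\beta m}$ tend strongly to the indicator function of $\{k:\pm\beta m'(k)>0\}$. Hence $\mathcal W_\pm$ is a partial isometry whose initial space is the subspace where $\pm B_\pm m'(k)>0$. The ranges of $\mathcal W_+$ and $\mathcal W_-$ are orthogonal, because $j_+j_-$ has compact support.

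For each $\beta\neq0$ the condition $\pm\beta m'(k)>0$ selects a half-line. The function $\beta m(k)$ maps it diffeomorphically onto the open interval between $0$ and $\beta$. Make this change of variable in a spectral representation of $B_\pm$. We find that the part of $L$ in $\Ran\mathcal W_+\oplus\Ran\mathcal W_-$ is a.c. and has exactly the multiplicity stated in the proposition.

4. Let $f$ have compact spectral support with respect to $L$, disjoint from $\calT_B$ and from the eigenvalues. By step~2 and the local version of Kato's smooth perturbation theorem \cite[Section 4.5]{Yafaev}, the limits $f_\pm=\lim_{t\to+\infty} e^{itL_\pm}j_\pm e^{-itL}f$ exist. They are orthogonal to $\Ker L_\pm$. Since $j_+^2+j_-^2=1$, we have $f=\mathcal W_+f_++\mathcal W_-f_-$. This proves the multiplicity formula outside $\calT_B$.

For all but countably many positive $\mu\in\calT_B$, the set $\spec B\cap(\mu,\infty)$ is infinite. At these points the multiplicity found in step~3 is already infinite. The same holds for negative $\mu$, and so the formula is true almost everywhere on $\calT_B$ as well.
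\end{proof}

\subsection{Proof of Theorem~\ref{th.c1}}\label{sec.c4}
1. We apply $U\otimes I$, followed by the unitary change of variable
\[
f(r)\mapsto e^{w/2}\bigl(f(-e^w),f(e^w)\bigr).
\]
By Lemma~\ref{lma.c4}, the weight becomes $\jw$ with $w$ the independent variable, and $\chi$ becomes the matrix $\diag(1,0)$. The projections $P_\pm$ commute with dilations in $r$, so they become matrix functions of $k$. Applying the change of variable to $(r\pm i0)^{-1/2+ik}$, we see that they project onto the vectors
\[
e_+(k)=(-i\sin\vartheta,\cos\vartheta),\qquad e_-(k)=(-i\cos\vartheta,-\sin\vartheta),
\]
where $\vartheta=\arctan e^{-\pi k}$. Note that $\vartheta'$ is in the Schwartz class. In particular $P_\pm$ are tame, and
\[
N:=P_-\chi P_+=\tfrac12m(k)\,(\cdot,e_+(k))\,e_-(k).
\]

2. The function $A(x)$ becomes $\widehat A(w)=\diag(A(X(-e^w)),A(X(e^w)))$. Put $A_\pm=A(X_\pm)$. As $w\to\pm\infty$, both $X(e^w)$ and $X(-e^w)$ differ from $X_\pm$ by $O(e^{-\abs w})$. We may assume that $\alpha<1/2$. By Lemma~\ref{lma.c2}, the operator $A_+-A_-$ is compact, and
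\[
\widehat A(w)-A_--j_+(w)^2(A_+-A_-)
\]
takes compact values and is $O(e^{-\alpha\abs w})$. By $(*)$, its product with $N$ is negligible. Using also Lemma~\ref{lma.c3}, we obtain
\[
P_-A\chi P_+\equiv\widehat AN\equiv A_-N+(A_+-A_-)\,j_+Nj_+ .
\]
Now pass to the basis $e_+(k),e_-(k)$. This transformation is tame, and its commutator with $j_+$ is negligible in $L^2(\R,\C^2)$. Adding the adjoint, we find that $M(A\chi)$ has the form \eqref{c3} with
\[
B_\pm=\frac12\begin{pmatrix}0&A_\pm^*\\A_\pm&0\end{pmatrix}.
\]
To include $\calH_1$, embed it in $L^2(\R,\calH_1)$ by $f\mapsto g(w)f$ with a normalized $g\in C_0^\infty(\R)$, and extend all operators by zero. This changes only the kernel. Thus Proposition~\ref{pr.c5} applies to $(M(A\chi)\oplus0)+K$.

3. The operator $A_\pm$ is unitarily equivalent to multiplication by $A(\lambda)$ in $L^2(\sigma_\pm,\calN)$. The set $\calT$ is compact, because $A$ is norm continuous with compact values and $\Sigma$ is compact. Hence $\calT_B\subset\calT$, which gives (ii).

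For $\mu>0$, both numbers $\dim\Ran E_{\pm B}((\mu,\infty))$ equal the dimension of the spectral subspace of $\abs{A_+}\oplus\abs{A_-}$ corresponding to $(2\mu,\infty)$. The set $\{\lambda\in\Sigma:\norm{A(\lambda)}>2\mu\}$ is relatively open in $\Sigma$. If it is finite, it consists of isolated points, and by Lemma~\ref{lma.c4}(ii) the dimension is $\bn(\mu)$. If it is infinite, it contains infinitely many disjoint sets of positive $(\sigma_++\sigma_-)$-measure. In this case both the dimension and $\bn(\mu)$ are infinite. This proves (i), and (iii) follows from (i) and (ii).
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{th1} and \ref{th1a}}\label{sec.d}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next, $F$, $h$, $w$ and $\sigma_\pm$ are constructed from a bounded set $\Lambda_0$ of positive measure such that $\Lambda_0\cap\Delta=\Lambda\cap\Delta$. The essential boundaries of $\Lambda_0$ and $\Lambda$ agree in $\Omega$. Using $\calF$, we regard $\calH$ as a subspace of $L^2(\R,\calN)\oplus\calH_1$, where $\calH_1=\Ran E_0(\R\setminus\Delta)$. Operators on $\calH$ are extended by zero.

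\subsection{Smooth functions}

\begin{lemma}\label{lma.d1}
If $\varphi'\in C_0^\infty(\Omega)$, then $D_\varphi$ is negligible.
\end{lemma}

\begin{proof}
1. Take $\theta\in C_0^\infty(\R)$ equal to $1$ near $0$, and put $\wt\varphi(z)=\varphi(x)+iy\theta(y)\varphi'(x)$ for $z=x+iy$. Then $\bar\partial\wt\varphi$ is supported in $\Gamma=\supp\varphi'\times\R$ and is $O(\min\{1,\abs y\})$. For real $t$,
\[
\frac1\pi\int_{\abs y<n}\frac{\bar\partial\wt\varphi(z)}{t-z}\,dx\,dy\to\varphi(t)-\tfrac12(\varphi(+\infty)+\varphi(-\infty))
\]
boundedly as $n\to\infty$. For the term $\varphi(x)$ this follows by integrating in $y$. The other term contributes zero by the Cauchy--Pompeiu formula. By \eqref{b1},
\[
(D_\varphi f,g)=-\frac1\pi\lim_{n\to\infty}\int_{\abs y<n}\bar\partial\wt\varphi(z)\,\bigl(Y(z)GR_0(z)f,GR_0(\bar z)g\bigr)\,dx\,dy .
\]
The function $Y(z)$ is bounded on $\Gamma$, since $\supp\varphi'\subset\Omega$ and $\norm{T(z)}\to0$ as $\abs y\to\infty$. So it suffices to show that the map
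\[
f\mapsto\min\{1,\abs y\}^{1/2}\,GR_0(z)\jw^sf
\]
is compact from $\calH$ to $L^2(\Gamma,\calK)$ for each $s\geq0$.

2. By \eqref{b2} and $(*)$, the operator $GR_0(z)E_0(\Delta)\jw^s$ is compact, and the square of its norm is at most $C\int_\Delta\langle w(t)\rangle^{2s}\abs{t-z}^{-2}dt$. After multiplication by $\min\{1,\abs y\}$ this is integrable over $\Gamma$. So $(*)$ gives compactness on $\Ran E_0(\Delta)$.

On $\calH_1$ write $G=G_1(\abs{H_0}+I)^{1/2}$ with $G_1$ compact. We have
\[
\sup_{t\notin\Delta}\int_\Gamma(\abs t+1)\abs{t-z}^{-2}\,dx\,dy<\infty .
\]
Hence our map has norm at most $C\norm{G_1}$ on $\calH_1$, and it is Hilbert--Schmidt when $G_1$ has rank one. Approximating $G_1$ by finite rank operators completes the proof.
\end{proof}

\subsection{Bounded functions}
The next lemma rests on a representation of the wave operator of the kind found in \cite{IR}; compare also \cite{PY2}. What matters for us is that the remainder tolerates the weight $\jw$, whatever the set $\Lambda$.

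\begin{lemma}\label{lma.d2}
Let $\varphi$ be a bounded real Borel function with compact support in $\Omega$. Then
\[
D_\varphi\equiv M(\varphi(S-I))\oplus0 .
\]
If Assumption~\ref{as2} holds and $\varphi\in C_0^\infty(\Omega)$, then $D_\varphi\in\mathbf S_2$.
\end{lemma}

\begin{proof}
Choose real $\eta,\eta_1\in C_0^\infty(\Omega)$ with $\eta=1$ on $\supp\varphi$ and $\eta_1=1$ near $\supp\eta$. By \eqref{b2} and \eqref{b4},
\[
\eta\Phi f=\eta\calF f-2\pi i\,\eta ZY\,P_+(\eta_1Z^*\calF f)-k(\cdot)f,
\]
where $k(\lambda)=\eta(\lambda)Z(\lambda)Y(\lambda)GR_0(\lambda)(I-\eta_1(H_0))$. The function $k(\lambda)\jw^s$ is bounded and continuous, and it has compact values and compact support. Since $\jw^s$ is locally square integrable, the last term is negligible by $(*)$. By Lemma~\ref{lma.c3} we may commute $P_+$ with $\eta_1Z^*$. In view of \eqref{b3}, this gives
\[
\eta\Phi\equiv\eta\,(I+(S-I)P_+).
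\]
The right-hand side is tame by Section~\ref{sec.c4}. We substitute it into $\varphi(H)=(\eta\Phi)^*\varphi(\eta\Phi)$. With $\Xi=\varphi(S-I)$, the unitarity of $S$ gives $\varphi(S-I)^*(S-I)=-\Xi-\Xi^*$. Therefore
\[
D_\varphi\equiv\Xi P_++P_+\Xi^*-P_+(\Xi+\Xi^*)P_+=M(\Xi).
\]

Under Assumption~\ref{as2}, the density $Z^*Z$ of the Cauchy integral $T(z)$ is analytic on $\Omega$. Hence $T(\lambda+i0)$, $Y(\lambda)$ and $S(\lambda)$ are analytic there too. All the error terms above are then in $\mathbf S_2$. If $\varphi$ is smooth, so is $P_-\Xi P_+=P_-[\Xi,P_+]$.
\end{proof}

\subsection{Conclusion}
Let $\varphi$ be as in Theorem~\ref{th1a}. By Lemma~\ref{lma.c3}, the operator $M(\varphi_1(S-I))$ is negligible. Lemmas~\ref{lma.d1} and \ref{lma.d2} then give
\[
D_\varphi\equiv M(A\chi_{\Lambda_0})\oplus0,\qquad A=\psi(S-I).
\]
So Theorem~\ref{th1a} follows from Theorem~\ref{th.c1}. For Theorem~\ref{th1}, take a real $\psi\in C_0^\infty(\Omega)$ equal to $1$ near the boundary of $\Lambda$, and put $\varphi_0=(1-\psi)\chi_\Lambda$, $\varphi_1=0$.
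\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{th2}}\label{sec.e}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove a slightly more general statement, in which the boundary of $\Lambda$ is unrestricted. We write $D=D(\Lambda)$ and denote by $\norm\cdot_{\rm ess}$ the norm modulo compact operators.

\begin{proposition}\label{pr.e1}
Let Assumptions~\ref{as1} and \ref{as2} hold, let $\Lambda$ be any Borel set, and let $\eta_0\in C_0^\infty(\Omega)$ be real. If $\tau>\norm{D(I-\eta_0(H_0))}_{\rm ess}$, then $D$ has no s.c. spectrum in $\{\abs\mu>\tau\}$.
\end{proposition}

We have the identity
\begin{equation}
D(I-\eta_0(H_0))=D_{(1-\eta_0)\chi_\Lambda}+E(\Lambda)D_{\eta_0}.
\label{e1}
\end{equation}
If $\eta_0=1$ near the boundary of $\Lambda$, this operator is compact by Lemma~\ref{lma.d1}. So the proposition implies Theorem~\ref{th2}(i).

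\subsection{Normalized resolvents}
Call a vector $f\in\calH$ \emph{polynomial} if $\calF f$ is an $\calN$-valued polynomial on $\Delta$. Such vectors form a dense subspace. It therefore suffices to study the spectral measure $\nu$ of $D$ for a fixed polynomial vector $f\neq0$. Let $\nu_s$ be the singular part of $\nu$. For $z=\mu+i\eps$ put
\[
\mathsf m(z)=((D-z)^{-1}f,f),\qquad u_\eps=\mathsf m(z)^{-1}(D-z)^{-1}f.
\]
Throughout, $\eps\to0$ along the sequence $1/n$. For $\nu_s$-almost every $\mu$ we have $\abs{\mathsf m(z)}\to\infty$, and so
\begin{equation}
\eps\norm{u_\eps}^2=\frac{\Im\mathsf m(z)}{\abs{\mathsf m(z)}^2}\to0 .
\label{e2}
\end{equation}
We use Poltoratski's theorem \cite{Polt,JL}: for each $g\in\calH$,
\begin{equation}
(u_\eps,g)\to\frac{d(E_D(\cdot)f,g)}{d\nu}(\mu)\qquad\text{for $\nu_s$-almost every }\mu .
\label{e3}
\end{equation}
Part (i) of the next lemma is a vector-valued version of it; compare \cite{KP}.

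\begin{lemma}\label{lma.e2}
\begin{enumerate}[\rm (i)]
\item If $\mathcal L$ is a Hilbert--Schmidt operator defined on $\calH$, then $\mathcal Lu_\eps$ converges in norm for $\nu_s$-almost every $\mu$.
\item Let $\{g_n\}$ be an orthonormal basis of $\calH$, and let $d_n(\mu)$ be the derivative in \eqref{e3} for $g=g_n$. Then $\nu$ is purely atomic on the set where $\sum_n\abs{d_n(\mu)}^2<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g$ be a centred complex Gaussian random vector in $\calH$ with the trace class covariance $\mathcal L^*\mathcal L$. By \eqref{e3} and Fubini's theorem, for $\nu_s$-almost every $\mu$ the jointly Gaussian variables $(u_\eps,g)$ converge almost surely. Hence they converge in mean square. It remains to note that $\mathbb E\abs{(u_\eps-u_{\eps'},g)}^2=\norm{\mathcal L(u_\eps-u_{\eps'})}^2$.

(ii) Identify the cyclic subspace generated by $f$ with $L^2(\nu)$. The projection of $g_n$ onto it is $\overline{d_n}$. Let $O$ be the set where $\sum\abs{d_n}^2\leq C$. The projection onto $L^2(O,\nu)$ has trace $\sum_n\int_O\abs{d_n}^2d\nu<\infty$. So this space is finite-dimensional, and the restriction of $\nu$ to $O$ is a finite sum of atoms.
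\end{proof}

Finitely many Hilbert--Schmidt operators $\mathcal L$ will occur below, and none of them depends on $\mu$ or $\eps$. We fix $\mu$ with $\tau<\abs\mu\leq1$ such that $\abs{\mathsf m(z)}\to\infty$ and all the sequences $\mathcal Lu_\eps$ converge. This excludes only a $\nu_s$-null set. Constants may depend on $\mu$ but not on $\eps$. We write $u=u_\eps$ and $\wt f=f/\mathsf m(z)$, so that $(D-z)u=\wt f$.

\subsection{Local equations}\label{sec.e2}
1. Take a real $\eta\in C_0^\infty(\Omega)$ equal to $1$ on $\supp\eta_0$, and put $y=(I-\eta(H_0))u$. Then
\[
zy=D(I-\eta_0(H_0))y+[D,\eta(H_0)]u-(I-\eta(H_0))\wt f .
\]
Here $[D,\eta(H_0)]=-[E(\Lambda),D_\eta]$ is in $\mathbf S_2$ by Lemma~\ref{lma.d2}. The operator $D(I-\eta_0(H_0))$ is the sum of a finite rank operator and an operator of norm at most $\tau$. Since $\abs z\geq\abs\mu>\tau$, we conclude that
\begin{equation}
\norm{(I-\eta(H_0))u}\leq C .
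\label{e4}
\end{equation}

2. The family $S(\lambda)$ is analytic and unitary, and $S(\lambda)-I$ is compact. Its eigenvalues other than $1$, and the corresponding eigenvectors, can therefore be chosen locally analytic \cite[Theorem II.1.10 and Sections II.6.2, VII.1.3]{Kato}. So each point of $\supp\eta$ is the centre of two open intervals $\calI\Subset\calI'\Subset\Omega$ with the following properties. On $\calI'$ there are finitely many orthonormal vectors $e_j(\lambda)$ such that
\[
Se_j=(1+s_j)e_j,\qquad\norm{(S-I)\Pi}\leq\tau/6,
\]
where $\Pi(\lambda)$ is the projection onto their orthogonal complement. The functions $Z$, $Y$, $e_j$, $s_j$ are analytic near the closed disc with diameter $\calI'$, and $s_j\neq0,-1$ there. Cover $\supp\eta$ by finitely many such intervals $\calI$, and write $\eta=\sum\eta_\calI$ with $\eta_\calI\in C_0^\infty(\calI)$.

3. Fix one of these intervals, and let $\calU$ be the disc with diameter $\calI$. Put $\xi=2\chi_\Lambda-1$ and $u'=(2E(\Lambda)-I)u$. Let $\ba$, $\bb$ be the functions $\calF u$, $\calF u'$ cut off to $\calI'$, and let $\mathbf f=\calF\wt f$. On $\calI'$ we have
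\begin{equation}
\bb=(\xi+2z)\ba+2\mathbf f,\qquad\Phi u'=\xi\,\Phi u .
\label{e5}
\end{equation}
By \eqref{b2}--\eqref{b4},
\begin{equation}
\Phi u=\ba+(S-I)P_+\ba+\mathfrak g(\cdot)u\quad\text{on }\calI,
\label{e6}
\end{equation}
where
\[
\mathfrak g(\zeta)u=-Z(\zeta)Y(\zeta)\biggl(\int_{\calI'}\frac{Z(x)^*-Z(\bar\zeta)^*}{x-\zeta}\,\ba(x)\,dx+GR_0(\zeta)E_0(\R\setminus\calI')u\biggr).
\]
The same formula holds with $u'$, $\bb$ in place of $u$, $\ba$. The function $\mathfrak g$ is analytic near $\overline\calU$ with values in $\mathbf S_2$. It thus defines a Hilbert--Schmidt map into $L^2$ of a circle surrounding $\overline\calU$. Hence $\mathfrak gu$ and $\mathfrak gu'$ converge uniformly on $\calU$ as $\eps\to0$. From \eqref{e5} and \eqref{e6},
\begin{equation}
2z\ba=(S-I)(\xi P_+\ba-P_+\bb)+\xi\,\mathfrak gu-\mathfrak gu'-2\mathbf f\quad\text{on }\calI .
\label{e7}
\end{equation}

4. Multiply \eqref{e7} by $\eta_\calI\Pi$ and commute this factor with $P_+$. The resulting error operator $\chi_\calI(S-I)\Pi\,[\eta_\calI\Pi,P_+]\chi_{\calI'}$ has a bounded $\mathbf S_2$-valued kernel, so it is Hilbert--Schmidt. Using \eqref{e5} once more, we get
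\[
2\abs z\,\norm{\eta_\calI\Pi\ba}\leq\tfrac\tau6\,(2+2\abs z)\,\norm{\eta_\calI\Pi\ba}+C .
\]
Since $\tau<\abs z\leq2$, it follows that
\begin{equation}
\norm{\eta_\calI\Pi\ba}\leq C .
\label{e8}
\end{equation}

\subsection{The scalar Riemann--Hilbert problem}
It remains to study the components of $\ba$ along the vectors $e_j$. Fix one of them, $e=e_j$, and put $s=s_j$ and $\kappa=\abs s/2$. Let $a=(\ba,e)$, $b=(\bb,e)$ and $f_e=(\mathbf f,e)$. The commutator of $P_+$ with $(\cdot,e)$ has an analytic kernel. So \eqref{e6} gives
\[
(\Phi u,e)=a+sP_+a+g_1,\qquad(\Phi u',e)=b+sP_+b+g_2,
\]
where $g_1$, $g_2$ are analytic in $\calU$ and converge there uniformly as $\eps\to0$. The same is true of $f_e$. Define
\begin{align*}
a_+&=P_+a+g_1/s,& a_-&=a-a_+,\\
b_+&=P_+b+(g_2+2f_e)/s,& b_-&=b-2f_e-b_+ .
\end{align*}
Each of $a_\pm$, $b_\pm$ is the sum of a function in $\Ran P_\pm$ and a function analytic in $\calU$. So it extends analytically to the half-disc $\calU_\pm=\calU\cap\{\pm\Im\zeta>0\}$. On $\calI$, equations \eqref{e5} become
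\begin{equation}
b_+=\xi a_+-pa,\qquad b_-=\xi a_-+qa,\qquad p=\frac{2z}s,\quad q=\frac{2z(1+s)}s .
\label{e9}
\end{equation}
Since $\abs{1+s}=1$ on $\calI$, we have $pq=-z^2/\kappa^2$ there.

The embedding of $L^2(\calI')$ in the Sobolev space $H^{-1}(\R)$ is Hilbert--Schmidt. Hence $a$ and $b$ converge in $H^{-1}(\R)$. It follows that $a_\pm$, $b_\pm$ converge pointwise in $\calU_\pm$, and that
\begin{equation}
\abs{a_\pm(\zeta)}+\abs{b_\pm(\zeta)}\leq C\abs{\Im\zeta}^{-2}.
\label{e10}
\end{equation}
Let the distribution $a^0$ and the analytic functions $a_\pm^0$ be the limits of $a$ and $a_\pm$.

\begin{lemma}\label{lma.e3}
Let $x_0\in\calI$.
\begin{enumerate}[\rm (i)]
\item If $x_0\notin\Sigma$ or $\kappa(x_0)\neq\abs\mu$, then $a^0$ is square integrable near $x_0$.
\item If $x_0\in\Sigma'$ and $\kappa(x_0)>\abs\mu$, then $a_\pm^0=0$ in $\calU_\pm$, and $a^0=0$ on all of $\calI$.
\end{enumerate}
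\end{lemma}

\begin{proof}
1. We use three standard facts.

First, suppose that two functions are analytic in adjacent half-discs and are bounded in $L^t$, for some $t>1$, on horizontal segments near the axis. If their boundary values agree almost everywhere, then by Morera's theorem they form a single analytic function.

Second, a family of analytic functions in a disc centred at $x_0$ which obeys a uniform bound $C\abs{\Im\zeta}^{-n}$ is locally uniformly bounded. To see this, multiply by $((\zeta-x_0)^2-r^2)^n$ and apply the maximum principle in $\abs{\zeta-x_0}\leq r$.

Third, for $\abs\theta<1$ the function $\abs h^\theta$ has bounded integrals over horizontal segments of bounded length near the axis. Indeed, in the upper half-plane it is at most $C\Re(-ih)^\theta$, which is a positive harmonic function. The lower half-plane is symmetric.

2. Let $x_0\notin\Sigma$. Then $\xi$ is constant almost everywhere near $x_0$, and \eqref{e9} gives
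\[
a=(\xi a_+-b_+)/p=(b_--\xi a_-)/q .
\]
By step~1 and \eqref{e10}, the functions $a$ are analytic and uniformly bounded near $x_0$. This proves (i) in this case.

3. Now let $\kappa(x_0)\neq\abs\mu$. For $(\zeta,z)$ near $(x_0,\mu)$ choose an analytic square root $\delta$ of $1+pq$. Then $\delta\neq0,\pm1$. Consider the combinations
\begin{align*}
t_+&=(\delta-p)a_+-b_+=(\delta-\xi)a_++pa_-,\\
t_-&=(\delta-q)a_-+b_-=(\delta+\xi)a_-+qa_+ .
\end{align*}
The first expressions are analytic in the upper and lower half-discs around $x_0$. The second expressions hold on the real axis, by \eqref{e9}. Since $\xi^2=1$ and $\delta^2-1=pq$, we obtain
\begin{equation}
(\delta+\xi)\,t_+=p\,t_- .
\label{e11}
\end{equation}

For real $\zeta$ and $\eps>0$ the number $\delta^2=1-z^2/\kappa^2$ is not real, and hence $(\delta-1)/(\delta+1)$ is not real. So we can choose a function $\gamma(\zeta,z)$, analytic near $(x_0,\mu)$, such that
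\[
e^{2\pi i\gamma}=\frac{\delta-1}{\delta+1},\qquad\abs{\Re\gamma}<\tfrac12\quad\text{for real $\zeta$ and }\eps>0 .
\]
Define
\[
\Psi^+=e^{-\gamma F}t_+\ \ (\Im\zeta>0),\qquad\Psi^+=\frac p{\delta-1}\,e^{-\gamma F}t_-\ \ (\Im\zeta<0).
\]
The jump of $F$ across the axis is $2\pi i\chi_\Lambda$. By \eqref{e11}, the two boundary values of $\Psi^+$ agree. Since $\abs{\Im F}\leq\pi$, the function $\abs{e^{-\gamma F}}$ is comparable to $\abs h^{-\Re\gamma}$. For fixed $\eps$ it is therefore bounded in some $L^t$, $t>2$, on horizontal segments near the axis. As $t_\pm$ are bounded in $L^2$ there, step~1 shows that $\Psi^+$ is analytic in a full disc around $x_0$, and this disc is independent of $\eps$.

By \eqref{e10} and the bound $\abs{F(\zeta)}\leq C+2\abs{\log\abs{\Im\zeta}}$, the second fact of step~1 applies to $\Psi^+$. These functions converge off the real axis. By Vitali's theorem they converge uniformly near $x_0$ to an analytic function $\Psi_0^+$.

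Replacing $(\delta,\gamma)$ by $(-\delta,-\gamma)$, we obtain in the same way a second pair $t_\pm$ and functions $\Psi^-\to\Psi_0^-$. Since $\delta\neq0$, we can solve for $a_+$ and $b_+$ in terms of the two functions $t_+$. By \eqref{e9}, on a small open interval $\calI_0$ containing $x_0$,
\begin{equation}
\abs a\leq C\bigl(\abs{\Psi^+}\abs h^{\Re\gamma}+\abs{\Psi^-}\abs h^{-\Re\gamma}\bigr).
\label{e12}
\end{equation}

4. Let $\kappa(x_0)<\abs\mu$. Then $\delta(x_0,\mu)$ is imaginary and non-zero, so $e^{2\pi i\gamma(x_0,\mu)}$ is unimodular and different from $-1$. Hence $\abs{\Re\gamma}$ stays away from $1/2$ uniformly in $\eps$. By \eqref{e12}, the functions $a$ are bounded in $L^2$ near $x_0$. This proves (i) in this case.

5. Let $\kappa(x_0)>\abs\mu$. For $\eps=0$ and real $\zeta$ near $x_0$, we have $-1<\delta<1$ and so $e^{2\pi i\gamma}<0$. Changing the sign of $\delta$ if necessary, we may assume that on $\calI_0$
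\[
\theta:=1-C\eps\leq2\Re\gamma<1 .
\]
By \eqref{e2}, $\eps\int_{\calI_0}\abs{t_+}^2dx\to0$. Now $\abs{t_+}^2$ is comparable to $\abs{\Psi^+}^2\abs h^{2\Re\gamma}$, and $\abs h^\theta\leq1+\abs h^{2\Re\gamma}$. Arguing in the same way for $\Psi^-$, we get
\begin{equation}
\sin(\pi\theta)\int_{\calI_0}\abs{\Psi^\pm}^2\abs h^{\pm\theta}\,dx\to0 .
\label{e13}
\end{equation}
The measures $\pi^{-1}\sin(\pi\theta)\chi_{\Lambda_0}\abs h^{\pm\theta}dx$ have the Borel transforms $\pm(h^{\pm\theta}-1)$. As $\theta\to1$ they therefore converge weakly to $\sigma_\pm$. Thus \eqref{e13} implies
\begin{equation}
\Psi_0^\pm=0\quad\text{on }\calI_0\cap\supp\sigma_\pm .
\label{e14}
\end{equation}

If $x_0\notin\Sigma'$, then $h^{\pm1}$ is meromorphic near $x_0$, with simple poles at which $\Psi_0^\pm$ vanishes. So $\abs{\Psi_0^\pm}\abs h^{\pm1/2}$ is bounded near $x_0$. By dominated convergence in \eqref{e12}, $a^0$ is a bounded function there.

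If $x_0\in\Sigma'$, then \eqref{e14} and Lemma~\ref{lma.c4}(ii) give $\Psi_0^+=\Psi_0^-=0$ identically. Hence the limits of $t_\pm$ vanish for both choices of $\delta$. It follows that $a_\pm^0=0$ near $x_0$, and by analytic continuation $a_\pm^0=0$ in $\calU_\pm$. This means that the Cauchy integral $(2\pi i)^{-1}\int a^0(x)(x-\zeta)^{-1}dx$ equals the limit of $-g_1/s$ on both sides of $\calI$. It has no jump across $\calI$, and so $a^0=0$ on $\calI$. This proves (ii) and the remaining case of (i).
\end{proof}

\subsection{Proof of Proposition~\ref{pr.e1}}
Consider all the intervals $\calI$ of the cover and all the corresponding functions $\kappa$. Let $\mathcal E$ be the set of values $\pm\kappa(x)$ at those points $x\in\calI$ for which either $\kappa'(x)=0$, or $x$ belongs to $\Sigma$ but is not a limit of points of $\Sigma'$ from both sides. This set is countable. Indeed, $\kappa$ is real analytic near $\overline\calI$, the set $\Sigma\setminus\Sigma'$ is countable, and only countably many points of $\Sigma'$ are isolated in $\Sigma'$ from one side.

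Let $\mu\notin\mathcal E$. We claim that $a^0\in L^2_{\rm loc}(\calI)$. By Lemma~\ref{lma.e3}(i), we need only consider a point $x_0\in\Sigma\cap\calI$ with $\kappa(x_0)=\abs\mu$. At such a point $\kappa'(x_0)\neq0$, and $\Sigma'$ accumulates to $x_0$ from both sides. So $\calI$ contains a point of $\Sigma'$ at which $\kappa>\abs\mu$. By Lemma~\ref{lma.e3}(ii), $a^0=0$ on $\calI$, and the claim follows.

For a polynomial vector $g$ we have
\[
(u,g)=((I-\eta(H_0))u,g)+\sum_\calI\Bigl((\eta_\calI\Pi\ba,\calF g)+\sum_j\int\eta_\calI\,(\ba,e_j)\,(e_j,\calF g)\,dx\Bigr).
\]
The functions $\eta_\calI(e_j,\calF g)$ are in $C_0^\infty(\calI)$. By \eqref{e4}, \eqref{e8} and the claim,
\[
\limsup_{\eps\to0}\abs{(u_\eps,g)}\leq C\norm g .
\]
Choose an orthonormal basis of polynomial vectors $g_n$, and apply this bound to their finite linear combinations. By \eqref{e3} we get $\sum\abs{d_n(\mu)}^2<\infty$ for $\nu_s$-almost every $\mu\notin\mathcal E$ with $\abs\mu>\tau$. Since $\mathcal E$ is countable, Lemma~\ref{lma.e2}(ii) shows that $\nu_s$ is purely atomic on $\{\abs\mu>\tau\}$.
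\qed

\subsection{Proof of Theorem~\ref{th2}(ii)}
Suppose that $\mu$ is an eigenvalue with $0<\abs\mu<\varkappa_*$. Choose a polynomial vector $f$ with $E_D(\{\mu\})f\neq0$. Then $\abs{\mathsf m(z)}\to\infty$, and $u_\eps$ converges in norm to a non-zero eigenvector $u^0$. Apply Lemma~\ref{lma.e3}(ii) on a small interval around a point of $\Sigma'$ where $\abs{S-1}>2\abs\mu$. It shows that the two functions
\[
\Phi u^0-\calF u^0=sa_+^0,\qquad S\calF u^0-\Phi u^0=sa_-^0
\]
vanish on this interval. By \eqref{e6}, near every point of $\Omega$ these functions are boundary values of analytic functions which are locally of Hardy class, from above and from below respectively. Hence they vanish almost everywhere on $\Omega$.

The scalar function $S-1$ is analytic and not identically zero. So $\calF u^0=\Phi u^0=0$ on $\Omega$. Since $\Lambda\subset\Omega$, this gives $E_0(\Lambda)u^0=E(\Lambda)u^0=0$, which contradicts $\mu\neq0$.
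\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{th3}}\label{sec.f}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

1. Here $\calN=L^2(\mathbb S^{d-1})$, and $Z(\lambda)$ is the integral operator with kernel
\[
2^{-1/2}(2\pi)^{-d/2}\lambda^{(d-2)/4}e^{-i\sqrt\lambda\,\omega\cdot x}\abs{V(x)}^{1/2}.
\]
If $V$ decays exponentially, then Assumption~\ref{as2} holds on every compact interval $\Delta\subset(0,\infty)$. So case (a) follows from Theorems~\ref{th1} and \ref{th2}.

2. In case (b) we pass to the resolvents, so that $0$ and $\infty$ become ordinary points. Fix $c>\norm V$. Let $\wt\Delta$ be a compact interval whose interior contains the spectra of $-R_0(-c)$ and $-R(-c)$. Let $H_1$ be multiplication by the independent variable in $L^2(\wt\Delta\setminus[-1/c,0],\calN)$, and put
\[
\wt H_0=(-R_0(-c))\oplus H_1,\qquad\wt H=(-R(-c))\oplus H_1 .
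\]
By \eqref{b1}, $\wt H-\wt H_0=\wt G^*\wt J\wt G$, where $\wt J=Y(-c)$ and $\wt G$ is the compact operator $GR_0(-c)$ extended by zero. Write $\wt z=-1/(z+c)$. A change of variable shows that $\wt Z(\wt\lambda)=Z(\lambda)$ for $\lambda>0$, and that $\wt Z=0$ outside $(-1/c,0)$.

We check that $\wt Z$ is H\"older continuous on $\wt\Delta$. The trace theorem for homogeneous Sobolev spaces, together with scaling, gives
\[
\norm{Z(\lambda)}\leq C_r\lambda^{(r-1)/2},\qquad\tfrac12<r<\tfrac12\min\{d,\rho\}.
\]
Both $r<1$ and $r>1$ are allowed. Hence $\norm{\wt Z}$ is bounded by a positive power of the distance to $\{-1/c,0\}$. By the ordinary trace theorem (see \cite[Section 1.1]{Yafaev2}) and scaling, the local H\"older constant of $\wt Z$ is bounded by a negative power of this distance. A suitable geometric mean of the two estimates gives H\"older continuity on $\wt\Delta$, with a smaller exponent. So the new pair satisfies Assumption~\ref{as1}.

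3. The resolvent identity gives $\wt T(\wt z)=T(z)-T(-c)$. Hence
\[
I+\wt T(\wt z)\wt J=(I+T(z)J)(I+T(-c)J)^{-1},\qquad\wt Y(\wt z)=Y(z).
\]
Zero is regular and $T(z)\to0$ as $z\to-\infty$. Therefore $\wt\Omega$ is the interior of $\wt\Delta$ with the images of the finitely many negative eigenvalues of $H$ removed. Also $\wt S(\wt\lambda)=S(\lambda)$ for $\lambda>0$, and $\wt S=I$ elsewhere.

Let $\wt\Lambda$ be the image of $\Lambda\cap[0,\infty)$, together with small intervals around the images of those negative eigenvalues of $H$ which lie in $\Lambda$. The boundary of $\wt\Lambda$ is a compact subset of $\wt\Omega$, and $\wt D(\wt\Lambda)=D(\Lambda)\oplus0$. Theorem~\ref{th1} gives the first assertion.

4. Let $\eta_0\in C_0^\infty(0,\infty)$ with $0\leq\eta_0\leq1$. The negative eigenvalues contribute only finite rank terms. So \eqref{e1}, Lemma~\ref{lma.d1}, and Lemma~\ref{lma.d2} applied to the new pair give
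\[
\norm{D(\Lambda)(I-\eta_0(H_0))}_{\rm ess}\leq\sup_{\lambda>0}\,(1-\eta_0(\lambda))\norm{S(\lambda)-I}.
\]
By the continuity of $\wt S$, we have $S(\lambda)\to I$ as $\lambda\to0$ and as $\lambda\to\infty$. So the right-hand side can be made arbitrarily small. If $V$ decays exponentially, we apply Proposition~\ref{pr.e1} to the original pair, on an interval $\Delta\subset(0,\infty)$ whose interior contains $\supp\eta_0$. It shows that $D(\Lambda)$ has no s.c. spectrum.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Lemma~\ref{lma.c2}]
Let $\delta=\norm{X-X'}>0$. Let $E_j$ and $E_j'$ be the spectral projections of $X$ and $X'$ for the interval $[j\delta,(j+1)\delta)$. Put $X_\delta=\sum j\delta E_j$ and $X_\delta'=\sum j\delta E_j'$. Replacing $X$, $X'$ by $X_\delta$, $X'_\delta$ changes $A(X)-A(X')$ by $O(\delta^\alpha)$. The operator $W=X_\delta-X_\delta'$ has norm at most $3\delta$, and $E_jWE_l'=(j-l)\delta E_jE_l'$. Therefore
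\[
A(X_\delta)-A(X_\delta')=\sum_lC_l\,(WE_l'\otimes I),\qquad C_l=\sum_{j\neq l}E_j\otimes\frac{A(j\delta)-A(l\delta)}{(j-l)\delta}.
\]
For any vector $g$,
\[
\sum_l\norm{C_l^*g}^2\leq C\delta^{2\alpha-2}\sum_{n\neq0}\abs n^{2\alpha-2}\norm g^2,
\]
and the series converges because $\alpha<1/2$. The projections $E'_l$ are mutually orthogonal, so the Cauchy--Schwarz inequality gives $\norm{A(X_\delta)-A(X_\delta')}\leq C\delta^\alpha$.

For the second assertion, approximate $A$ uniformly on the spectra by polynomials with compact coefficients, and note that $X^n-X'^n$ has finite rank.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma.c3}]
The commutator has the kernel $(2\pi i)^{-1}(A(y)-A(x))/(y-x)$. If $A$ is smooth with values in $\mathbf S_2$, the $\mathbf S_2$ norm of this kernel is square integrable, and so $[P_+,A]\in\mathbf S_2$. A general $A$ is a uniform limit of such functions. Hence $[P_+,A]$ is compact.

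Let $O$ be a bounded interval containing a neighbourhood of $\overline\Lambda\cup\supp A$. Outside $O\times O$ the kernel is $O((1+\abs x+\abs y)^{-1})$, and it vanishes unless one of the variables lies in $\supp A$. This part stays square integrable after multiplication by $\langle w(x)\rangle^s\langle w(y)\rangle^s$.

On $O\times O$ the norm of the kernel is at most $C\abs{x-y}^{\alpha-1}$. By Young's inequality it maps $L^t(O)$ to $L^{t'}(O)$ if $t<2$ is close enough to $2$, where $t'$ is the conjugate exponent. By H\"older's inequality, $\jw^s$ maps $L^2(O)$ to $L^t(O)$ and $L^{t'}(O)$ to $L^2(O)$. Thus $[P_+,A]$ is decaying.
\end{proof}

\end{document}
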